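# A short proof of Kuyper's theorem on Weihrauch reducibility and intuitionistic provability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuyper's main theorem says that, after a computable translation preserving classical meaning, implications between $\Pi^1_2$ statements provable in $\mathrm{EL}_0+\mathrm{MP}$ correspond exactly to $\mathrm{RCA}_0$-provable Weihrauch reductions to finite compositions. Uftring showed that Kuyper's own translation fails. We prove the theorem, with no added hypotheses, using a modified translation. The reduction is read off from a single path in a cut-free derivation. The same argument shows exactly what the original translation captures.

## 1. Introduction

A *problem* is a sentence $\zeta=\forall\alpha\,(\xi(\alpha)\to\exists\beta\,\psi(\alpha,\beta))$ whose *matrices* $\xi,\psi$ are arithmetical. Put $\mathsf I=\mathrm{EL}_0+\mathrm{MP}$. For a theory $S$, write $\zeta_0\le_S\zeta_1$ if there are $n\in\omega$ and indices $e_1,\dots,e_{n+1}$ which, provably in $S$, witness a Weihrauch reduction of $\zeta_0$ to the composition of $n$ copies of $\zeta_1$.

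We prove the main theorem stated in the introduction of Kuyper's paper [8].

**Theorem 1.** *There is a computable map $\zeta\mapsto\zeta'$ from problems to problems such that $\mathrm{RCA}_0\vdash\zeta\leftrightarrow\zeta'$ and, for all problems $\zeta_0,\zeta_1$,*
$$\zeta_0\le_{\mathrm{RCA}_0}\zeta_1\quad\Longleftrightarrow\quad \mathsf I\vdash\zeta_1'\to\zeta_0'.$$

**Previous results.** Kuyper's candidate for the map was
$$\zeta^K=\forall\alpha\,(\xi^q(\alpha)\to\exists\beta\,\psi^q(\alpha,\beta)),$$
where $q$ is Kuroda's negative translation [8, Theorem 6.4]. For that map "$\Rightarrow$" holds, but Uftring [11, §6] showed that "$\Leftarrow$" is false (see Section 6). So Theorem 6.4 of [8] cannot be proved as printed: either the map or the verifying theory has to change. Theorem 1 changes only the map. We also prove the version that changes only the theory.

**Theorem 2.** *For all problems $\zeta_0,\zeta_1$,*
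$$\zeta_0\le_{\mathrm{RCA}_0+\zeta_1}\zeta_1\quad\Longleftrightarrow\quad \mathsf I\vdash\zeta_1^K\to\zeta_0^K.$$

To my knowledge this second repair was proposed by Kuyper himself (see the discussions in [1, 11]), and I do not claim its statement as new. Kuyper's separate theorem on affine logic [8, Theorem 7.1] was also refuted in [11] and is not treated here.

Hirst and Mummert [5] and Fujiwara [3] characterize single-use reductions in finite-type arithmetic, for restricted classes of formulas. Uftring [11] characterizes them over $\text{E-PA}^\omega+\text{QF-AC}^{0,0}$ using linear logic. Dzhafarov, Hirschfeldt and Reitzes [1] relate classical provability to reduction games of bounded length.

**What is new.** I know of no earlier correct proof of Theorem 1. The argument in [8, §§4–5] passes through contraction-similar sequents, an affine calculus, a purpose-built realizability with an eighteen-case soundness proof, and strong realizers. Lemmas 3 and 4 replace all of this, and give the hard direction of Theorem 2 at once. For Theorem 1 we add a new translation and one conservation lemma, which deal with the point where the original claim fails.

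We use the following textbook results. Kuyper also uses cut elimination and Kuroda's translation. The last two results are needed only for the conservation lemma.

* **Gentzen.** Every sequent provable in intuitionistic predicate logic has a derivation in the cut-free calculus G3i [10, §§3.5, 4.1].
* **Kuroda.** Obtain $\varphi^q$ by inserting $\neg\neg$ before $\varphi$ and after each universal quantifier. If sentences $\Gamma$ prove $\varphi$ classically, then $\Gamma^q$ proves $\varphi^q$ intuitionistically [7].
* **Kleene.** Intuitionistic predicate logic is sound for number realizability [6, §82].
* **Harrington.** $\mathrm{WKL}_0$ is $\Pi^1_1$-conservative over $\mathrm{RCA}_0$ [9, §IX.2].

## 2. Conventions

**The systems.** We use Kuyper's formulation of $\mathsf I$. Its logic is intuitionistic, with sorts for numbers and functions and with primitives $\bot,\wedge,\to,\forall,\exists$. Disjunction is not primitive; Section 6 shows how to add it. Terms are built from variables and primitive recursive function symbols by application, $\lambda$-abstraction and recursion.

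The axioms are the universal closures of the quantifier-free equality, successor and defining axioms, and of the following schemes. Throughout, $B$ is quantifier-free.
$$\forall x\,(B(x)\to B(Sx))\to\forall y\,(B(0)\to B(y))\tag{IA}$$
$$\forall x\exists y\,B(x,y)\to\exists\gamma\forall x\,B(x,\gamma(x))\tag{AC}$$
$$\neg\neg\exists y\,B(y)\to\exists y\,B(y)\tag{MP}$$
With classical logic this system is $\mathrm{RCA}_0$. We freely use its elementary recursion theory: the enumeration and s-m-n theorems, and indices for terms, compositions and searches.

By MP, quantifier-free and $\Sigma^0_1$ formulas are *stable* in $\mathsf I$, that is, equivalent to their double negations. Hence $\mathsf I$ proves the Kuroda translations of its axioms, and Kuroda's theorem gives:
$$\text{if }\ \mathrm{RCA}_0\vdash\varphi\to\chi,\ \text{ then }\ \mathsf I\vdash\varphi^q\to\chi^q.\tag{K}$$
In particular, $\mathsf I$ proves the usual identities for pairing and definition by cases. It also proves that terms, and hence formulas, respect pointwise equality of functions.

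Call a formula *plain* if it is equivalent in $\mathsf I$ to $\varphi^q$ for some arithmetical $\varphi$. By MP, the formulas $B$, $\forall xB$, $\neg\neg\exists yB$ and $\forall x\exists yB$ are plain.

**Reductions.** Given $e_1,\dots,e_{n+1}$, let $F_j$ abbreviate $\Phi_{e_j}(\alpha_0,\dots,\alpha_{j-1},\beta_1,\dots,\beta_{j-1})$, and let $F_j{\downarrow}$ say that this function is total. Put
$$H_0:=\xi_0(\alpha_0),\qquad H_j:=H_{j-1}\wedge (F_j=\alpha_j)\wedge\psi_1(\alpha_j,\beta_j).$$
As in [8, §3], the indices *witness a reduction* if the following hold for all values of the variables:
$$\begin{aligned}
&H_{j-1}\to F_j{\downarrow} &&(1\le j\le n+1),\\
&H_{j-1}\wedge (F_j=\alpha_j)\to\xi_1(\alpha_j) &&(1\le j\le n),\\
&H_n\wedge (F_{n+1}=\beta)\to\psi_0(\alpha_0,\beta).
\end{aligned}\tag{R}$$

## 3. From proofs to reductions

The *Harrop formulas* are generated from atomic formulas and $\bot$ by conjunction, universal quantification, and forming $P\to Q$ with $Q$ Harrop and $P$ arbitrary. Every negation is Harrop. An *existence axiom* is a sentence $\forall\bar u\,(X\to\exists v\,Y)$ with $Y$ Harrop. Its *instances* arise by deleting $\forall\bar u$ and substituting terms for $\bar u$.

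The next lemma is pure intuitionistic logic. It is a variant of Harrop's argument for the existence property [4]. A related observation appears at the end of [8, §4].

**Lemma 3.** *Let $\Gamma$ consist of Harrop sentences and existence axioms. Suppose $\Gamma\vdash Y_0(\alpha)\to\exists\beta\,Z(\alpha,\beta)$, where $Y_0$ is Harrop and all free variables are shown. Then there are instances $X_i\to\exists v_i\,Y_i$ $(1\le i\le m)$ of existence axioms in $\Gamma$, and a term $\tau$, such that, with $X_{m+1}:=Z(\alpha,\tau)$,*
$$\Gamma\vdash Y_0\wedge\dots\wedge Y_{i-1}\to X_i\qquad(1\le i\le m+1).\tag{$*$}$$
*The variables $\alpha,v_1,\dots,v_m$ are distinct and include the free variables of $\tau$. The terms substituted in the $i$-th instance have their free variables among $\alpha,v_1,\dots,v_{i-1}$.*

*Proof.* Take a cut-free derivation of $\Gamma_0,Y_0\Rightarrow\exists\beta Z$, with $\Gamma_0\subseteq\Gamma$ finite, in which each eigenvariable occurs only above its own inference. Start at the end sequent and move upwards through left rules. The rules $L\wedge$, $L\forall$ and $L\exists$ have one premise. At
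$$\frac{\Delta,\,P\to Q\Rightarrow P\qquad\quad \Delta,\,Q\Rightarrow\exists\beta Z}{\Delta,\,P\to Q\Rightarrow\exists\beta Z}\;(L{\to})$$
take the right premise. The succedent never changes, so the path ends at $R\exists$ or at an axiom with $\bot$ in the antecedent. Let $\exists v_iY_i$ be the formula opened by the $i$-th $L\exists$ on the path, with eigenvariable $v_i$, and let $m$ be the number of openings.

We claim that after $k$ openings, every antecedent formula follows from $\Gamma,Y_0,\dots,Y_k$ and is of one of three kinds:

* (a) a Harrop formula;
* (b) an existence axiom of $\Gamma$ with zero or more of its leading quantifiers instantiated;
* (c) the conclusion of an instance $X\to\exists vY$ of such an axiom, where $X$ follows from $\Gamma,Y_0,\dots,Y_k$.

This holds at the end sequent, and $L\wedge$ and $L\forall$ preserve it. At $L{\to}$, the left premise shows that $P$ follows, so $Q$ follows too. Moreover $Q$ is of kind (a) if $P\to Q$ is, and of kind (c) otherwise. The rule $L\exists$ can only open a formula of kind (c). This supplies the next instance, together with $(*)$ for $i=k+1$, and the new formula $Y_{k+1}$ is of kind (a). The claim is proved.

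At the top of the path, the premise of $R\exists$ gives $\tau$ and $(*)$ for $i=m+1$. In the $\bot$ case take $\tau=\lambda x.0$. Finally, $v_i$ occurs only above the $i$-th opening. So the variable conditions hold once we substitute $0$ or $\lambda x.0$ for every free variable other than $\alpha,v_1,\dots,v_m$. ∎

In our setting this list of instances is a program, and $(*)$ says that the program is correct.

**Lemma 4.** *Let $\eta_0,\eta_1$ be problems with Harrop matrices, and suppose $\mathsf I\vdash\eta_1\to\eta_0$. Then there is a formula $C$ such that:*

1. *$\mathsf I+\eta_1\vdash C$;*
2. *$C$ is built by $\wedge$ and $\to$ from plain formulas and substitution instances of the matrices;*
3. *$\eta_0\le_S\eta_1$ for every theory $S\supseteq\mathrm{RCA}_0$ that proves $C$.*

*Proof.* AC, MP and $\eta_1$ are existence axioms, and all other axioms of $\mathsf I$ are Harrop. Apply Lemma 3 to the axioms of $\mathsf I+\eta_1$, with $Y_0$ and $Z$ the matrices of $\eta_0$. Let $C$ be the conjunction of the implications in $(*)$. Then (1) and (2) hold.

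Consider the program that takes input $\alpha=\alpha_0$, defines $v_1,\dots,v_m$ in order as follows, and outputs $\tau$.

* For an instance of MP, $v_i$ is the least $y$ with $B(y)$.
* For an instance of AC, $v_i$ is the function sending $x$ to the least $y$ with $B(x,y)$. Its values are computed on demand.
* For the instance of $\eta_1$ at a term $\sigma$, call the oracle on $\sigma$ and let $v_i$ be its answer.

Let $n$ be the number of calls. Let $\Phi_{e_j}$ run the program with $\beta_1,\dots,\beta_{j-1}$ as the first $j-1$ answers and return the $j$-th query, or the output if $j=n+1$.

To verify (R), work in $S$ and assume $H_{j-1}$, which includes $Y_0$. By external induction on $i$, each step $i$ that $\Phi_{e_j}$ runs through yields a $v_i$ satisfying $Y_i$. Indeed, at a search step $C$ gives $X_i$, so the search succeeds. At the $l$-th call, with $l<j$, the query is $F_l=\alpha_l$, so $Y_i$ is supplied by $H_{j-1}$.

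Thus $F_j$ is the value of a term in $\alpha$ and these $v_i$, and is total. The next conjunct of $C$ says that it is an instance of $\eta_1$ if $j\le n$, and a solution for $\alpha_0$ if $j=n+1$. ∎

**Proof of Theorem 2, "$\Leftarrow$".** The matrices of $\zeta_i^K$ are Harrop and classically equivalent to those of $\zeta_i$. Apply Lemma 4 with $\eta_i=\zeta_i^K$. By (1), the theory $S=\mathrm{RCA}_0+\zeta_1$ proves $C$, so (3) applies. ∎

## 4. The translation, and from reductions to proofs

In Lemma 4 the hypothesis $\eta_1$ has two roles: it answers calls, and it may be used in proving $C$. We remove the second role by allowing the oracle to report a failure that is classically impossible. This is a variant of Friedman's device of replacing $\varphi$ by $\varphi\vee A$ [2].

Define
$$\begin{aligned}
D(\gamma)&:=\forall x\exists y\,\neg\big(\Phi_x(\gamma)(x)=y\big),\\
\varphi[\gamma]&:=\big(D(\gamma)\to\gamma(0)=0\big)\wedge\big(\gamma(0)=0\to\varphi^q\big),\\
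J\varphi&:=\exists\gamma\,\varphi[\gamma]\qquad(\gamma\text{ fresh}).
\end{aligned}$$
Think of $\gamma(0)\neq0$ as a failure flag, which may be raised only if $\neg D(\gamma)$. Writing $\alpha^L,\alpha^R$ for the even and odd parts of $\alpha$, put
$$\zeta':=\forall\alpha\,\big(\xi(\alpha^L)[\alpha^R]\to\exists\beta\ \psi(\alpha^L,\beta^L)[\beta^R]\big).$$
This is a problem with Harrop matrices, computable from $\zeta$. By pairing, it is equivalent in $\mathsf I$ to
$$\forall\alpha\,\big(J\xi(\alpha)\to\exists\beta\,J\psi(\alpha,\beta)\big).$$

A computation has at most one output, so $\mathrm{RCA}_0\vdash\forall\gamma\,D(\gamma)$. Therefore
$$\mathrm{RCA}_0\vdash\ \varphi[\gamma]\leftrightarrow(\gamma(0)=0\wedge\varphi).\tag{$\dagger$}$$
In particular $\mathrm{RCA}_0\vdash\zeta\leftrightarrow\zeta'$.

**Lemma 5.**

1. *If $\mathrm{RCA}_0\vdash\varphi\to\chi$, then $\mathsf I\vdash J\varphi\to J\chi$.*
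2. *$\mathsf I\vdash J\varphi\wedge J\chi\to J(\varphi\wedge\chi)$.*
3. *$\mathsf I\vdash J(F_j{\downarrow})\to\exists\alpha\,J(F_j=\alpha)$.*

*Proof.* (1) follows from (K).

(2) Given $\varphi[\gamma]$ and $\chi[\delta]$, let $\varepsilon$ be the term "if $\gamma(0)=0$ then $\delta$ else $\gamma$". The formula $(\varphi\wedge\chi)[\varepsilon]$ is stable, so we may prove it by cases. If $\gamma(0)=0$, it follows from $\varphi^q$ and $\chi[\delta]$. Otherwise its first conjunct is that of $\varphi[\gamma]$, and its second is vacuous.

(3) In Kleene normal form, $F_j{\downarrow}$ is $\forall x\exists k\,B(x,k)$, and the output of a computation $k$ is $U(k)$. From $(F_j{\downarrow})[\gamma]$ we get
$$\forall x\,\neg\neg\exists k\,(\gamma(0)=0\to B(x,k)).$$
MP and AC give $\kappa$ with $\forall x\,(\gamma(0)=0\to B(x,\kappa(x)))$. Then $(F_j=\alpha)[\gamma]$ holds for $\alpha=\lambda x.U(\kappa(x))$. ∎

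The next argument adapts Kuyper's proof of this direction [8, §6].

**Proof of Theorem 1, "$\Rightarrow$".** Suppose $\mathrm{RCA}_0$ proves (R). Work in $\mathsf I+\zeta_1'$ and assume $J\xi_0(\alpha_0)$, that is, $JH_0$.

Suppose we have $JH_{j-1}$. By (R) and Lemma 5(1, 3), there is $\alpha_j$ with $J(F_j=\alpha_j)$. If $j\le n$, then (R) and Lemma 5(1, 2) give $J\xi_1(\alpha_j)$. So $\zeta_1'$ gives $\beta_j$ with $J\psi_1(\alpha_j,\beta_j)$, and Lemma 5(2) gives $JH_j$. When $j=n+1$, the last line of (R) gives $J\psi_0(\alpha_0,\alpha_{n+1})$ in the same way. This proves $\zeta_0'$. ∎

**Proof of Theorem 2, "$\Rightarrow$".** Repeat the argument with $\varphi^q$ in place of $J\varphi$. Part (2) of Lemma 5 is then pure logic, and part (3) is MP and AC. Part (1) holds with $\zeta_1$ added to $\mathrm{RCA}_0$ and $\zeta_1^K$ added to $\mathsf I$. This follows from (K), because $\zeta_1^K$ intuitionistically implies $(\zeta_1)^q$. ∎

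## 5. Conservation, and the end of the proof

Let
$$A:=\exists\gamma\,(\gamma(0)\ne0\wedge\neg D(\gamma)).$$
A witness $\gamma$ for $A$ satisfies $\varphi[\gamma]$ for every $\varphi$. So $\mathsf I+A$ proves $\zeta'$ for every problem $\zeta$. Although $A$ is classically false, it is harmless for the formulas we need.

**Lemma 6.** *Let $C$ be built by $\wedge$ and $\to$ from plain formulas and formulas $D(\sigma)$, with $\sigma$ a term. If $\mathsf I+A\vdash C$, then $\mathrm{RCA}_0\vdash C$.*

*Proof.* We may assume that the plain constituents have the form $\chi^q$ with $\chi$ arithmetical. By Harrington's theorem, it suffices to show that $C$ holds in every model $M$ of $\mathrm{WKL}_0$, under every assignment. Fix $M$ and an assignment. All computations below take place in $M$.

Say that $h$ *avoids* $g$ if $\forall x\,\neg(\Phi_x(g)(x)=h(x))$. Every $g\in M$ is avoided by some $h\in M$: apply $\Sigma^0_1$ separation [9, Lemma IV.4.4] to the conditions $\Phi_x(g)(x)=0$ and $\Phi_x(g)(x)=1$. Choose $f\in M$ with $f(0)=1$ that computes the values of the function variables of $C$ and, for each constituent $D(\sigma)$, a function avoiding $\sigma$.

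*Realizability.* We use Kleene's realizability relative to $f$. Write $e\cdot x$ for $\Phi_e(f)(x)$. Number variables range over the numbers of $M$, each of which is its own *name*. Function variables range over the total functions $x\mapsto e\cdot x$, with $e$ as a name. The clauses are the usual ones:

* Every number realizes a true atomic formula. None realizes a false one, or $\bot$.
* $\langle d,e\rangle$ realizes $\varphi\wedge\chi$ if $d$ realizes $\varphi$ and $e$ realizes $\chi$.
* $e$ realizes $\varphi\to\chi$ if $e\cdot d$ is defined and realizes $\chi$ whenever $d$ realizes $\varphi$.
* $e$ realizes $\forall v\,\varphi(v)$ if $e\cdot d$ is defined and realizes $\varphi(c)$ whenever $d$ names $c$.
* $\langle d,e\rangle$ realizes $\exists v\,\varphi(v)$ if $d$ names some $c$ and $e$ realizes $\varphi(c)$.

Soundness for intuitionistic logic is an external induction on derivations. It needs only the enumeration and s-m-n theorems, and that a name for the value of a term is computable from names for its arguments. All of these hold in $M$.

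*The axioms of $\mathsf I$ are realized.* By induction on $B$, one fixed number realizes all true instances of $B$, and no false instance is realized. The same then holds for $\forall xB$. So the quantifier-free axioms and IA have constant realizers. For MP, search for the least witness, which exists whenever the premise is realized. For AC, a realizer $e$ of the premise yields a name of the choice function $x\mapsto(\text{first component of }e\cdot x)$.

*$A$ is realized.* By the clauses, $D(g)$ is realized exactly when some $f$-computable function avoids $g$. A total function $\Phi_e(f)$ fails to avoid $f$ at the argument $e$. So $D(f)$ is not realized, and $f$ witnesses $A$. It follows that $C$ is realized.

*$C$ is true.* Call a formula *absolute* if each of its instances is realized exactly when it is true in $M$. Atomic formulas are absolute. Absoluteness is preserved by $\wedge$, $\to$ and $\exists x$. It is also preserved by $\varphi\mapsto\forall x\,\neg\varphi$, since a realized negation is realized by every number. Hence $\chi^q$ is absolute for every arithmetical $\chi$.

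Each constituent $D(\sigma)$ is true in $M$, and is realized by the choice of $f$. So, under our assignment, truth and realizability agree on all constituents of $C$, and therefore on $C$. Thus $C$ is true in $M$. ∎

**Proof of Theorem 1, "$\Leftarrow$".** Apply Lemma 4 to $\eta_i=\zeta_i'$. Since $\mathsf I+A\vdash\zeta_1'$, part (1) gives $\mathsf I+A\vdash C$. By part (2) and the definition of $\varphi[\gamma]$, Lemma 6 applies, so $\mathrm{RCA}_0\vdash C$. Part (3) gives $\zeta_0'\le_{\mathrm{RCA}_0}\zeta_1'$.

Run this reduction with the zero function joined to the input and to each oracle answer, and keep only the even part of each query and of the output. By $(\dagger)$, this shows $\zeta_0\le_{\mathrm{RCA}_0}\zeta_1$. ∎

## 6. Two complements

Neither is needed for the proofs above.

**Why the map had to change.** Here is a version of Uftring's counterexample. Let the quantifier-free formula $G(x)$ say that $x$ does not code a proof of $\bot$ in $\mathrm{RCA}_0$. Take
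$$\xi_0=\xi_1=(0=0),\qquad \psi_1=G(\alpha(0)),\qquad\psi_0=\forall x\,G(x).$$
Applying $\zeta_1^K$ to constant functions shows that $\mathsf I\vdash\zeta_1^K\to\zeta_0^K$.

Suppose $\mathrm{RCA}_0$ proved (R). Run the reduction with $\alpha_0$ and all $\beta_j$ equal to the zero function. Since $\mathrm{RCA}_0$ is sound, each $\alpha_j(0)$ converges to some $k_j\in\omega$. The theory $\mathrm{RCA}_0$ verifies these finitely many computations and the facts $G(k_j)$. It therefore proves $H_1,\dots,H_n$ for this run, and hence $\forall x\,G(x)$. This contradicts Gödel's second incompleteness theorem.

On the other hand, (R) is $\Pi^1_1$. So Theorem 2 shows that [8, Theorem 6.4] does hold as printed whenever $\zeta_1$ is $\Pi^1_1$-conservative over $\mathrm{RCA}_0$.

**Primitive disjunction.** Uftring [11] also points out that omitting $\vee$ weakens Kuyper's system. Let $\mathsf I^\vee$ be the usual system with $\vee$. It is axiomatized by $\mathsf I$ and $\forall x\,(x=0\vee x\ne0)$, since the latter makes every quantifier-free formula equivalent to one without $\vee$.

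Write $\alpha^+=\lambda x.\alpha(Sx)$, and let $\zeta_1^?$ be the problem with matrices
$$\alpha(0)=0\to\xi_1(\alpha^+)\qquad\text{and}\qquad\alpha(0)=0\to\psi_1(\alpha^+,\beta).$$
A call to $\zeta_1^?$ is a call to $\zeta_1$ that may be skipped. Both theorems hold for $\mathsf I^\vee$ if the reduction uses copies of $\zeta_1^?$.

For "$\Rightarrow$", a case distinction on $\alpha(0)$ shows in $\mathsf I^\vee$ that either translation of $\zeta_1$ implies the same translation of $\zeta_1^?$. Also $\mathrm{RCA}_0\vdash\zeta_1\leftrightarrow\zeta_1^?$. Now apply the theorems to $\zeta_1^?$.

For "$\Leftarrow$", allow the new axiom and its instances in the invariant of Lemma 3. At each $L\vee$, whose principal formula must be some $t=0\vee t\ne0$, follow both premises and add the chosen disjunct to the assumptions $Y_i$. The path becomes a finite tree, and the program of Lemma 4 acquires decidable tests. Let $C$ collect the conditions of all branches, and pad the branches with skipped calls so that all make the same number of calls. Lemma 6 is unchanged, because the new axiom is realized under the usual clause for $\vee$.

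If $\mathrm{RCA}_0$ proves that some fixed index computes an instance of $\zeta_1$, then calls on that instance can replace the skipped calls. In that case both theorems hold for $\mathsf I^\vee$ exactly as stated.
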